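# A calculus proof of the fictitious-dimension equivalence for radial solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parviainen and Vázquez proved that the radial viscosity solutions of $u_t=|Du|^{q-2}(\Delta u+(p-2)\Delta_\infty^Nu)$ are exactly the weak solutions of the radial $q$-parabolic equation in a fictitious dimension. We give a short proof for all $p,q>1$. We write the weak equation as a flux balance on rectangles and obtain each implication by minimizing a continuous function on a compact set.

## 1. The theorem and what is new

Let $n\ge1$, $p,q>1$ and $0<R,T\le\infty$. Put $Q=B_R\times(0,T)$, where $B_R\subset\mathbb R^n$, and $S=(-R,R)\times(0,T)$. We study

$$
u_t=F(Du,D^2u),\qquad F(\xi,X)=|\xi|^{q-2}\Big(\operatorname{tr}X+(p-2)\frac{\langle X\xi,\xi\rangle}{|\xi|^2}\Big). \tag{1}
$$

Set

$$
d=1+\frac{(n-1)(q-1)}{p-1},\qquad w(r)=|r|^{d-1},\qquad a(s)=\frac{p-1}{q-1}|s|^{q-2}s,
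$$

with $w\equiv1$ if $n=1$. The function $a$ is an odd increasing homeomorphism of $\mathbb R$. Both $a$ and $a^{-1}$ are smooth away from $0$.

**Viscosity solutions** ([OS], [PV, §2]). Let $\mathcal F$ consist of the $f\in C^2([0,\infty))$ such that $f(0)=f'(0)=f''(0)=0$, $f''>0$ on $(0,\infty)$, and $F(D[f(|x|)],D^2[f(|x|)])\to0$ as $x\to0$.

A $C^2$ function $\varphi$ is *admissible* if, near each point $(x_0,t_0)$ where $D\varphi=0$,

$$
|\varphi(x,t)-\varphi(x_0,t_0)-\varphi_t(x_0,t_0)(t-t_0)|\le f(|x-x_0|)+\sigma(t-t_0)
$$

for some $f\in\mathcal F$ and some even $\sigma\in C^1(\mathbb R)$ with $\sigma(0)=\sigma'(0)=0$ and $\sigma>0$ elsewhere.

A function $u\in C(Q)$ is a *viscosity supersolution* if, whenever an admissible $\varphi$ touches $u$ strictly from below, at the contact point we have

$$
\varphi_t\ge F(D\varphi,D^2\varphi)\ \text{ if }D\varphi\ne0,\qquad \varphi_t\ge0\ \text{ if }D\varphi=0 .
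$$

As in [PV], the notion is local: test functions are considered only near the contact point. We call $u$ a *viscosity solution* if $u$ and $-u$ are supersolutions.

**Weak solutions** ([PV, Definition 4.1]). A function $v$ is a *weak solution* if $v,v_r\in C(S)$, $v_r(0,t)=0$, and

$$
\iint_S v\,\zeta_t\,w\,dr\,dt=\iint_S a(v_r)\,\zeta_r\,w\,dr\,dt\qquad\text{for all }\zeta\in C_0^\infty(S).
$$

The main theorem of [PV] is the following equivalence.

> **Theorem 1** ([PV, Theorem 4.2]). Let $u\in C(Q)$ be radial in $x$, and let $v(r,t)=u(re_1,t)$. Then $u$ is a viscosity solution of (1) if and only if $v$ is a weak solution.

### Previous proofs

For $q=p$, the equivalence of weak and viscosity solutions, without symmetry, is due to Juutinen, Lindqvist and Manfredi [JLM]. Their method rests on comparison principles and the theorem on sums. Julin and Juutinen [JJ] found a more direct method based on inf-convolution.

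The proof of Theorem 1 in [PV] builds on these works. From weak to viscosity solutions, it uses a comparison principle for the weighted equation, proved by energy estimates. The converse uses:

- the gradient regularity theorem of [IJS];
- space-time inf-convolution and Alexandrov's theorem;
- mollification and Fatou's lemma;
- a different convolution and a regularized operator when $q\le2$;
- a Caccioppoli estimate, weak compactness, and a convergence theorem for supersolutions adapted from [KKP].

Siltakoski [S1, S2] later proved related parabolic and radial elliptic equivalences, also following [JJ]. These are the simplest proofs I know, although I could not search the literature.

### What is new

The contribution is the proof. Its core is the following one-sided statement, which we prove from the definitions without citing any result.

> **Theorem 2.** Let $u\in C(Q)$ be radial, let $v(r,t)=u(re_1,t)$, and suppose $v_r\in C(S)$. Put $J=w\,a(v_r)$. Then $u$ is a viscosity supersolution if and only if
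> $$
> \int_\alpha^\beta\big(v(r,t_2)-v(r,t_1)\big)w\,dr\ \ge\ \int_{t_1}^{t_2}\big(J(\beta,t)-J(\alpha,t)\big)\,dt \tag{B}
> $$
> for every rectangle $[\alpha,\beta]\times[t_1,t_2]\subset S$.

The proof treats all $q>1$ at once. It needs no comparison or existence theorem, no almost-everywhere differentiation, no energy estimate and no weak convergence.

Theorem 1 also asserts that $v_r$ is continuous, since this is part of the definition of a weak solution. For that clause we quote the same result as [PV]. It is our only external input, and it makes no assertion about divergence structure or integral identities.

> **Gradient regularity** (Imbert, Jin and Silvestre [IJS, Theorem 1.1], in local form). For $p,q>1$, the spatial gradient of a viscosity solution of (1) exists and is locally Hölder continuous in $(x,t)$.

## 2. Theorem 2 implies Theorem 1

Under either hypothesis of Theorem 1, $v_r$ is continuous, by definition or by gradient regularity. Since $v$ is even in $r$, we also have $v_r(0,t)=0$. Applying Theorem 2 to $u$ and $-u$ shows that $u$ is a viscosity solution if and only if equality holds in (B) on every rectangle.

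For the continuous pair $(wv,J)$, equality on every rectangle is equivalent to $\partial_t(wv)=\partial_rJ$ in distributions. Indeed, both properties pass to mollifications of the pair and to locally uniform limits, and for smooth pairs they agree by the fundamental theorem of calculus. The distributional equation is exactly the weak formulation. ∎

It remains to prove Theorem 2. For $r\neq0$, write

$$
L\psi=\frac{(w\,a(\psi'))'}{w}=(a(\psi'))'+\frac{d-1}{r}\,a(\psi').
$$

This makes sense whenever $\psi$ and $a(\psi')$ are $C^1$. On functions of $(r,t)$, the operator $L$ acts in $r$. If $\psi\in C^2$ and $\psi'\ne0$, the choice of $d$ gives

$$
L\psi=|\psi'|^{q-2}\Big((p-1)\psi''+\frac{n-1}{r}\psi'\Big). \tag{2}
$$

For $r=|x|>0$, this is $F$ evaluated on the function $\psi(|x|)$.

## 3. Inequality (B) implies the viscosity inequality

Assume (B). Suppose that an admissible $\varphi$ touches $u$ strictly from below at $(x_0,t_0)$ and violates the supersolution inequality. Write $x_0=r_0e$ with $r_0\ge0$ and $|e|=1$.

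### Step 1: restrict to a line

We find a $C^1$ function $\phi(r,t)$ that touches $v$ strictly from below at $(r_0,t_0)$ and has the following property near that point:

$$
\text{for }r\ne r_0,\quad L\phi\text{ is continuous and bounded, and }\ \phi_t<L\phi. \tag{3}
$$

*Suppose $D\varphi(x_0,t_0)\ne0$.* Then $r_0>0$, because $v_r(0,t_0)=0$ gives $Du(0,t_0)=0$. Take $\phi(r,t)=\varphi(re,t)$.

Since $u$ is radial, the restriction of $\varphi(\cdot,t_0)$ to the sphere $|x|=r_0$ has a local maximum at $x_0$. Differentiating along great circles gives, at the contact point,

$$
D\varphi=\phi_r\,e,\qquad \langle D^2\varphi\,\xi,\xi\rangle\le\phi_r/r_0\quad\text{for unit vectors }\xi\perp e .
$$

By (2), $\phi_t<F(D\varphi,D^2\varphi)\le L\phi$ there, and (3) follows by continuity.

*Suppose $D\varphi(x_0,t_0)=0$.* Then $\lambda:=\varphi_t(x_0,t_0)<0$. With $f$ and $\sigma$ given by admissibility, take

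$$
\phi(r,t)=v(r_0,t_0)+\lambda(t-t_0)-\sigma(t-t_0)-f(|r-r_0|).
$$

Near $(r_0,t_0)$ we have $\phi(r,t)\le\varphi(re,t)$, so $\phi$ touches $v$ strictly from below.

For $r$ near $r_0$ we have $|r|\ge|r-r_0|$, whether or not $r_0=0$. Since $f',f''>0$ on $(0,\infty)$, formula (2) gives

$$
|L\phi(r,t)|\le (Lf)(|r-r_0|)\longrightarrow0\qquad\text{as }r\to r_0.
$$

Since $\phi_t\to\lambda<0$ as $t\to t_0$, (3) follows.

### Step 2: minimize the mass of an interval

Choose a closed rectangle $K\subset S$ centered at $(r_0,t_0)$ on which (3) holds and $v>\phi$ except at the center. Fix $0<\eta<\min_{\partial K}(v-\phi)$ and put $z=v-\phi-\eta$. Then $z$ is negative at the center and positive on $\partial K$.

Let $(\alpha,\beta,t)$ minimize

$$
M(\alpha,\beta,t)=\int_\alpha^\beta z(r,t)\,w(r)\,dr
$$

among all triples with $\alpha\le\beta$ and $[\alpha,\beta]\times\{t\}\subset K$.

The minimum is negative, so $\alpha<\beta$ and $t$ is an interior time of $K$. Neither endpoint lies on $\partial K$, since otherwise shortening the interval would lower $M$. Thus both endpoints can be moved in both directions. As $w>0$ except possibly at one point, minimality forces

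$$
z(\alpha,t)=z(\beta,t)=0,\qquad z_r(\alpha,t)\le0\le z_r(\beta,t). \tag{4}
$$

Consider the continuous function

$$
G(s)=J(\beta,s)-J(\alpha,s)-\int_\alpha^\beta\phi_t(r,s)\,w\,dr .
$$

By (4), the monotonicity of $a$, and (3),

$$
G(t)\ge\big[w\,a(\phi_r)\big]_\alpha^\beta-\int_\alpha^\beta\phi_t\,w\,dr=\int_\alpha^\beta(L\phi-\phi_t)\,w\,dr>0 .
$$

For small $h>0$, inequality (B) now gives

$$
M(\alpha,\beta,t)-M(\alpha,\beta,t-h)\ge\int_{t-h}^tG(s)\,ds>0 .
$$

This contradicts minimality, so $u$ is a viscosity supersolution. ∎

## 4. The viscosity inequality implies (B)

Let $u$ be a viscosity supersolution. We will test it with explicit solutions of $L\psi=g$. These may fail to be $C^2$ or admissible where $\psi'=0$, so we first show that they can still be used.

> **Lemma.** Let $\psi$ and $a(\psi')$ be $C^1$ near $r_0>0$, and let $\theta$ be $C^2$ near $t_0$. If $v(r,t)-\psi(r)-\theta(t)$ has a local minimum at $(r_0,t_0)\in S$, then $\theta'(t_0)\ge L\psi(r_0)$.

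*Proof.* Two cases follow directly from the definition:

- **(i)** $\psi'(r_0)\ne0$. Here $\psi$ is $C^2$ near $r_0$, because $a^{-1}$ is smooth away from $0$.
- **(ii)** $\psi\equiv0$.

In both cases, test at $(r_0e_1,t_0)$ with

$$
\psi(|x|)+\theta(t)-|x-r_0e_1|^k-(t-t_0)^2+\text{const},\qquad k>\max\{2,\tfrac q{q-1}\}.
$$

In case (ii) this function is admissible because $r^k\in\mathcal F$, by (2).

In the general case we may assume that the minimum is strict. To arrange this, replace $\theta$ by $\theta-(t-t_0)^2$, and $\psi$ by a primitive $\tilde\psi$ of $a^{-1}\big(a(\psi')-(r-r_0)^3\big)$. Then $\psi-\tilde\psi$ has a strict minimum at $r_0$, while $\theta'(t_0)$ and $L\psi(r_0)$ are unchanged.

Fix a small closed rectangle $K$ centered at $(r_0,t_0)$. For small $|y|$, let

$$
m(y)=\min_{(r,t)\in K}\big\{v(r,t)-\psi(r+y)-\theta(t)\big\},
$$

and choose a minimum point $(r_y,t_y)$. By strictness, $(r_y,t_y)\to(r_0,t_0)$ as $y\to0$.

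If $\psi'(r_y+y)\ne0$ along some sequence $y\to0$, then case (i), applied to $\psi(\cdot+y)$, gives

$$
\theta'(t_y)\ge (a(\psi'))'(r_y+y)+\frac{d-1}{r_y}\,a\big(\psi'(r_y+y)\big).
$$

The claim follows in the limit.

Otherwise $\psi'(r_y+y)=0$ for all small $|y|$. Let $\omega$ be a modulus of continuity of $\psi'$ near $r_0$. Then

$$
m(\tilde y)-m(y)\le\psi(r_y+y)-\psi(r_y+\tilde y)\le|\tilde y-y|\,\omega(|\tilde y-y|).
$$

Exchanging $y$ and $\tilde y$ shows that $m'=0$, so $m$ is constant near $0$. Hence, for $(r,t)\in K$ and small $|y|$,

$$
v(r,t)-\psi(r+y)-\theta(t)\ge v(r_0,t_0)-\psi(r_0)-\theta(t_0).
$$

Taking $y=r_0-r$ shows that $v-\theta$ has a local minimum at $(r_0,t_0)$. Thus $\theta'(t_0)\ge0$ by case (ii).

Taking $(r,t)=(r_0,t_0)$ shows that $\psi$ has a local maximum at $r_0$. Thus $L\psi(r_0)\le0$, since otherwise $w\,a(\psi')$, and hence $\psi'$, would be positive just to the right of $r_0$. Together these inequalities prove the lemma. ∎

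We now prove (B), first for $0<\alpha<\beta<R$.

### Step 1: regularize in time only

Choose a compact interval $I\subset(0,T)$ with $[t_1,t_2]$ in its interior. On $[\alpha,\beta]\times I$ define the continuous function

$$
V(r,t)=\min_{s\in I}\Big\{v(r,s)+\frac{(t-s)^2}{2\varepsilon}\Big\}.
$$

Every minimizer $s$ satisfies

$$
(t-s)^2\le2\varepsilon\operatorname*{osc}_{[\alpha,\beta]\times I}v,\qquad v(r,s)\le V(r,t)\le v(r,t).
$$

In particular, $V\to v$ uniformly as $\varepsilon\to0$.

Fix $\eta>0$. For all small $\varepsilon$ we have $t_1-\varepsilon^2\in I$, and for every $(r,t)\in[\alpha,\beta]\times[t_1,t_2]$ each minimizer $s$ satisfies

$$
s\in\operatorname{int}I,\qquad |J(r,s)-J(r,t)|<\eta. \tag{5}
$$

For such $(r,t)$, define the continuous function

$$
g(r,t)=\frac{V(r,t)-V(r,t-\varepsilon^2)}{\varepsilon^2}+\varepsilon .
$$

A minimizer $s$ for $V(r,t)$ is a competitor for $V(r,t-\varepsilon^2)$. Therefore

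$$
g(r,t)\ge\frac{(t-s)^2-(t-s-\varepsilon^2)^2}{2\varepsilon^3}+\varepsilon=\frac{t-s}{\varepsilon}+\frac\varepsilon2. \tag{6}
$$

### Step 2: test with a function of prescribed flux

Fix $t\in[t_1,t_2]$. Since $w>0$ on $[\alpha,\beta]$ and $a$ is invertible, we can define $\psi\in C^1([\alpha,\beta])$, up to a constant, by

$$
w(r)\,a(\psi'(r))=J(\alpha,t)+\eta+\int_\alpha^r g(\rho,t)\,w(\rho)\,d\rho . \tag{7}
$$

Then $a(\psi')\in C^1$ and $L\psi=g(\cdot,t)$. Let $(r,s)$ minimize

$$
v(r,s)-\psi(r)+\frac{(t-s)^2}{2\varepsilon}
$$

over $[\alpha,\beta]\times I$. Then $s$ is a minimizer for $V(r,t)$, so (5) and (6) apply.

- If $\alpha<r<\beta$, the lemma with $\theta(s)=-(t-s)^2/(2\varepsilon)$ gives $(t-s)/\varepsilon\ge g(r,t)$. This contradicts (6).
- If $r=\alpha$, then $v_r(\alpha,s)\ge\psi'(\alpha)$, so $J(\alpha,s)\ge J(\alpha,t)+\eta$ by (7). This contradicts (5).

Hence $r=\beta$, and so $v_r(\beta,s)\le\psi'(\beta)$. By (5) and (7),

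$$
J(\beta,t)-J(\alpha,t)\le2\eta+\int_\alpha^\beta g(\rho,t)\,w(\rho)\,d\rho . \tag{8}
$$

### Step 3: integrate in time

As $\varepsilon\to0$, uniformly in $\rho\in[\alpha,\beta]$,

$$
\begin{aligned}
\int_{t_1}^{t_2}g(\rho,t)\,dt
&=\frac1{\varepsilon^2}\int_{t_2-\varepsilon^2}^{t_2}V(\rho,t)\,dt-\frac1{\varepsilon^2}\int_{t_1-\varepsilon^2}^{t_1}V(\rho,t)\,dt+\varepsilon(t_2-t_1)\\
&\longrightarrow v(\rho,t_2)-v(\rho,t_1).
\end{aligned}
$$

Integrate (8) over $[t_1,t_2]$, let $\varepsilon\to0$, and then let $\eta\to0$. This proves (B) for $0<\alpha<\beta$.

Continuity extends (B) to $\alpha=0$. Since $wv$ is even in $r$ and $J$ is odd, (B) also holds for $\alpha<\beta\le0$. Adding the inequalities for $[\alpha,0]$ and $[0,\beta]$ covers the remaining case. This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 5. Credit for ideas

The fictitious dimension, identity (2), and the treatment of the tangential derivatives in §3 come from [PV]. Inf-convolution is classical [LL], and its use in equivalence proofs follows [JJ]. Regularizing in time to obtain elliptic inequalities on time slices is also a familiar device. The translation dichotomy in the lemma adapts an argument for singular equations from [CGG], which also appears as the "constancy lemma" of [GG].

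I do not recall seeing the two main steps used for this problem. The first is the minimization over intervals in §3, which replaces the weak comparison principle. The second is the test function (7), built from a backward difference quotient, which replaces Alexandrov's theorem, the energy estimates and the convergence theory for supersolutions.

## References

Bibliographic details are given from memory.

- **[CGG]** Y.-G. Chen, Y. Giga, S. Goto, *Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations*, J. Differential Geom. 33 (1991).
- **[GG]** M.-H. Giga, Y. Giga, *Evolving graphs by singular weighted curvature*, Arch. Rational Mech. Anal. 141 (1998).
- **[IJS]** C. Imbert, T. Jin, L. Silvestre, *Hölder gradient estimates for a class of singular or degenerate parabolic equations*, Adv. Nonlinear Anal. 8 (2019).
- **[JJ]** V. Julin, P. Juutinen, *A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation*, Comm. Partial Differential Equations 37 (2012).
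- **[JLM]** P. Juutinen, P. Lindqvist, J. J. Manfredi, *On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation*, SIAM J. Math. Anal. 33 (2001).
- **[KKP]** R. Korte, T. Kuusi, M. Parviainen, *A connection between a general class of superparabolic functions and supersolutions*, J. Evol. Equ. 10 (2010).
- **[LL]** J.-M. Lasry, P.-L. Lions, *A remark on regularization in Hilbert spaces*, Israel J. Math. 55 (1986).
- **[OS]** M. Ohnuma, K. Sato, *Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation*, Comm. Partial Differential Equations 22 (1997).
- **[PV]** M. Parviainen, J. L. Vázquez, *Equivalence between radial solutions of different parabolic gradient-diffusion equations and applications*, arXiv (January 2018).
- **[S1]** J. Siltakoski, *Equivalence of viscosity and weak solutions for a $p$-parabolic equation*, J. Evol. Equ. 21 (2021).
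- **[S2]** J. Siltakoski, *Equivalence between radial solutions of different non-homogeneous $p$-Laplacian type equations*, arXiv (2019).
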